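# Torsion in links of real quadrics and in LV-M manifolds: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosio and Meersseman proved that every finitely generated abelian group is a direct summand of a cohomology group of a 2-connected LV-M manifold. We derive this from an explicit system of quadrics, two retractions and one application of Alexander duality. No formula for the cohomology of the manifold and no combinatorics of polytopes is needed. The examples can be made as highly connected as desired. We also obtain the corresponding result for compact complex affine manifolds.

## Introduction

Three kinds of spaces take part in this note.

(i) *Finite simplicial complexes*, whose homology can be prescribed at will.

(ii) *Links*, the smooth manifolds cut out on the unit sphere of $\mathbb C^n$ by equations of the form $\sum a_\nu|x_\nu|^2=0$.

(iii) *LV-M manifolds*, the compact complex manifolds of López de Medrano–Verjovsky [LdM-V] and Meersseman [Me], which include the Hopf and Calabi–Eckmann manifolds.

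The first LV-M manifolds whose topology was understood were built from spheres by products and connected sums, and so had free homology. This raises the following question.

**Question.** *Which groups occur in the cohomology of an LV-M manifold?*

The answer is the main result of Bosio and Meersseman [B-M]. It is the case $c=2$ of the statement below, which contains their Theorems 11.11 and 14.1. (We follow the numbering of their 2004 preprint.)

**Main Theorem.** *Let $G$ be a finitely generated abelian group and let $c\ge2$. There exist a $c$-connected LV-M manifold $N$, diffeomorphic to a link, and an integer $i$ with $2<i<\dim_{\mathbb R}N-2$, such that $G$ is a direct summand of $H^i(N,\mathbb Z)$ and of $H_{\dim_{\mathbb R}N-i}(N,\mathbb Z)$.*

The earlier proofs known to us first compute the whole cohomology of a link from its associated simple polytope, and then construct a polytope for which one term of the formula contains $G$. In [B-M] the formula is derived from the Goresky–MacPherson theorem, the polytope is a truncated simplex, and Gale duality turns it into quadrics. A further surgery, with its own cohomology computation, makes the dimension even.

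A shorter route identifies the link with a moment-angle complex, applies Hochster's formula [B-P], and embeds a given complex as a full subcomplex of a polytopal sphere. Li and Wang [L-W] carry this out with stellar subdivisions. Bier spheres give a quick embedding [L-T-Z], but they are not always polytopal.

We avoid both the formula and the combinatorial realization step. From a complex $K$ we write down an intersection of quadrics $X$ and a partition of a round sphere into two sets $Y$ and $U$. Then:

- $Y$ is a retract of $X$;
- $K$ is a retract of $U$, up to homotopy;
- Alexander duality identifies the homology of $U$ with the cohomology of $Y$.

Smoothness comes from Sard's theorem. We obtain the connectivity by repeating variables and the parity of the dimension by repeating a face of $K$.

The ingredients have the following sources. Cutting the faces of $K$ off a simplex is the idea of [B-M]. Four other devices appear in the work of Gitler and López de Medrano [G-LdM, §§0.2 and 1], which continues [LdM]: encoding a cut by a new variable (attributed there to Gómez Gutiérrez), retracting by taking moduli, repeating variables (see also [B-B-C-G]), and proving connectivity by general position. Alexander duality is a standard tool for subspace arrangements [Z-Z], and [B-M] uses it too. Our contribution is the observation that the two retractions can replace the cohomology computation altogether.

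Section 0 fixes the definitions and the results we quote. Part I constructs $X$ and finds $G$ in its cohomology. Part II completes the proof of the Main Theorem and treats affine manifolds. The ring formula and the rigidity and wall-crossing theorems of [B-M] are neither used nor reproved.

## 0. Preliminaries

All homology and cohomology groups have integer coefficients.

**Definition 0.1.** A *link* is a nonempty subset of $\mathbb C^n$ defined by $\sum|x_\nu|^2=1$ and finitely many equations $\sum a_\nu|x_\nu|^2=0$ with real coefficients, such that the differentials of all these equations are independent at each of its points.

**Definition 0.2** ([LdM-V], [Me]). Let $m\ge1$ and $\Lambda_0,\dots,\Lambda_n\in\mathbb C^m$, and put
$$
N_\Lambda=\Big\{[x_0:\dots:x_n]\in\mathbb P^n\ \Big|\ \sum_{\nu=0}^n\Lambda_\nu|x_\nu|^2=0\Big\}.
$$
The configuration $\Lambda$ is *admissible* if $0$ lies in the convex hull of the $\Lambda_\nu$, but not in the convex hull of $2m$ or fewer of them. In that case $N_\Lambda$ is a compact manifold transverse to the orbits of the holomorphic action $x_\nu\mapsto e^{\langle\Lambda_\nu,T\rangle}x_\nu$ of $\mathbb C^m$. With the resulting complex structure it is called an *LV-M manifold*.

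Taking the $|x_\nu|^2$ as convex weights, we can restate admissibility: *$N_\Lambda$ is nonempty, and each of its points has at least $2m+1$ nonzero homogeneous coordinates.*

Apart from Poincaré duality, we quote three textbook results.

**Sard's theorem** [Hi, Chapter 3]. *The regular values of a $C^\infty$ map between manifolds are dense.*

**General position** [Hi, Chapters 2 and 3]. *A continuous map from $\mathbb S^j$ to a manifold can be homotoped off any finite union of closed submanifolds of codimension greater than $j$.*

**Alexander duality** [Ha, §3.3]. *If $Y$ is a nonempty, proper, compact, locally contractible subset of $\mathbb S^d$, then $\tilde H_j(\mathbb S^d\setminus Y)\simeq\tilde H^{d-1-j}(Y)$ for all $j$.*

Recall also that if a composition $A\to B\to A$ is homotopic to the identity, then each reduced homology or cohomology group of $A$ is a direct summand of the corresponding group of $B$.

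# Part I: Links with prescribed homology

## 1. The quadrics attached to a simplicial complex

Let $K$ be a nonempty simplicial complex with vertices $1,\dots,l$, other than the full simplex. We regard it as a union of faces of
$$
\Delta=\Big\{t\in\mathbb R^l\ \Big|\ t_v\ge0,\ \sum_v t_v=1\Big\}.
$$
Choose a list $\sigma_1,\dots,\sigma_p\subsetneq\{1,\dots,l\}$ of faces of $K$ that contains every maximal face. *Repetitions are allowed.* Put
$$
d_s(t)=\sum_{v\notin\sigma_s}t_v\qquad(1\le s\le p).
$$
A point $t\in\Delta$ lies in $K$ exactly when some $d_s(t)$ vanishes.

Fix $k\ge1$. Our variables are vectors $z_1,\dots,z_l,w_1,\dots,w_p\in\mathbb C^k$, which we call *blocks*. Let $S\simeq\mathbb S^{2kl-1}$ be the unit sphere in the space of the $z=(z_1,\dots,z_l)$, and define
$$
\mu:S\to\Delta,\qquad \mu(z)=(|z_1|^2,\dots,|z_l|^2).
$$
By Sard's theorem, the smooth map
$$
S\times(\mathbb C^k)^p\to\mathbb R^p,\qquad (z,w)\mapsto\big(d_s(\mu(z))-|w_s|^2\big)_{1\le s\le p}
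$$
has a regular value $\varepsilon$ with $0<\varepsilon_s<1/l$ for all $s$. Let $X$ be the fibre over $\varepsilon$. It is defined by the $p+1$ equations
$$
\sum_{v=1}^l|z_v|^2=1,\qquad\sum_{v\notin\sigma_s}|z_v|^2-|w_s|^2=\varepsilon_s\quad(1\le s\le p),\tag{1}
$$
whose differentials are independent at every point of $X$.

**Lemma 1.1.** *The set $X$ is a nonempty compact manifold of dimension $2kl-1+(2k-1)p$. It is diffeomorphic to a link.*

*Proof.* The barycentre $t$ of $\Delta$ satisfies $d_s(t)\ge1/l>\varepsilon_s$ for all $s$, so (1) has solutions. They form a closed set on which every block has norm at most $1$. The dimension is $2k(l+p)-(p+1)$.

Subtracting multiples of the first equation from the others gives $p$ homogeneous equations
$$
\sum_{v\notin\sigma_s}|z_v|^2-|w_s|^2-\varepsilon_s\sum_{v=1}^l|z_v|^2=0 .
$$
Every nonzero solution has $z\ne0$, so the nonzero solutions form the cone $\mathbb R_{>0}\cdot X$. The $p$ differentials are independent along $X$, hence along this cone. The unit sphere of $\mathbb C^{k(l+p)}$ is transverse to the cone and therefore meets it in a link. Radial projection maps $X$ diffeomorphically onto that link. $\square$

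**Lemma 1.2.** *The manifold $X$ is $(2k-2)$-connected.*

*Proof.* Let $X^\circ\subset X$ be the open set where no block vanishes. Recording $\mu(z)$ and the direction of each block gives a homeomorphism
$$
X^\circ\simeq\{t\in\Delta\mid t_v>0\text{ and }d_s(t)>\varepsilon_s\text{ for all }v,s\}\times(\mathbb S^{2k-1})^{l+p}.
$$
The first factor is convex and contains the barycentre. Hence $X^\circ$ is $(2k-2)$-connected.

Let $u$ be one of the blocks. The equations (1) involve $u$ only through $|u|^2$, whose differential vanishes at $u=0$. At a point of $X$ where $u=0$, the tangent space therefore contains the whole factor $\mathbb C^k$ corresponding to $u$, and $u:X\to\mathbb C^k$ is a submersion there.

Thus $X\setminus X^\circ$ is a finite union of closed submanifolds of codimension $2k$. By general position, any map $\mathbb S^j\to X$ with $0\le j\le2k-2$ can be homotoped into $X^\circ$, where it is null-homotopic. $\square$

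## 2. Two retractions

**Summand Theorem 2.1.** *For every $j\ge0$, the group $\tilde H_j(K)$ is a direct summand of $\tilde H^{2kl-2-j}(X)$.*

*Proof.* Divide the sphere $S$ into
$$
Y=\{z\in S\mid d_s(\mu(z))\ge\varepsilon_s\text{ for all }s\}\qquad\text{and}\qquad U=S\setminus Y,
$$
and fix a unit vector $e\in\mathbb C^k$.

*The set $Y$ is a retract of $X$.* The projection $(z,w)\mapsto z$ maps $X$ to $Y$. It has the continuous section given by
$$
w_s=\sqrt{d_s(\mu(z))-\varepsilon_s}\;e .
$$
Hence $\tilde H^{2kl-2-j}(Y)$ is a direct summand of $\tilde H^{2kl-2-j}(X)$. Being a retract of a nonempty compact manifold, $Y$ is nonempty, compact and locally contractible.

*The complex $K$ is a retract of $U$ up to homotopy.* For $t\in K$ put $\iota(t)=(\sqrt{t_1}\,e,\dots,\sqrt{t_l}\,e)$. Some $d_s(t)$ is zero, so $\iota(t)\in U$. In particular $Y\ne S$.

In the other direction, let $\delta=\max_s\varepsilon_s<1/l$ and define $\rho:U\to\Delta$ by
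$$
\rho(z)_v=\frac{\max(|z_v|^2-\delta,\,0)}{\sum_{v'}\max(|z_{v'}|^2-\delta,\,0)}.
$$
The denominator is positive because some $|z_{v'}|^2$ is at least $1/l$. For $z\in U$ there is an $s$ with $\sum_{v\notin\sigma_s}|z_v|^2<\varepsilon_s\le\delta$, and then $\rho(z)_v=0$ for all $v\notin\sigma_s$. So $\rho$ takes its values in $K$.

The support of $\rho(\iota(t))$ is contained in that of $t$, so the segment joining these two points stays in $K$. Thus $\rho\circ\iota$ is homotopic to the identity of $K$, and $\tilde H_j(K)$ is a direct summand of $\tilde H_j(U)$.

Finally, Alexander duality in $S\simeq\mathbb S^{2kl-1}$ gives $\tilde H_j(U)\simeq\tilde H^{2kl-2-j}(Y)$. $\square$

**Example 2.2.** Let $K$ be the six-vertex triangulation of the real projective plane, and list its ten triangles. For $k=1$ we get a link of dimension $21$ with a summand $\mathbb Z/2$ in $H^9$, in agreement with [B-M, Example 11.13]. For $k=2$, with one triangle listed twice, we get a 2-connected link of dimension $56$ with a summand $\mathbb Z/2$ in $H^{21}$. The automatic connectivity thus comes at the cost of a larger dimension.

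# Part II: Compact complex manifolds

## 3. Torsion in LV-M manifolds

Let $n=k(l+p)$, and let $x_1,\dots,x_n$ be the scalar coordinates of $(z,w)$. The system (1) can be written
$$
Q(x):=\sum_{\nu=1}^n a_\nu|x_\nu|^2=b,\qquad a_\nu\in\mathbb R^{p+1},\quad b=(1,\varepsilon_1,\dots,\varepsilon_p).
$$
Since $dQ=\sum a_\nu\,d|x_\nu|^2$ is onto at each point of $X$, we have
$$
\text{for every }x\in X,\text{ the vectors }a_\nu\text{ with }x_\nu\ne0\text{ span }\mathbb R^{p+1}.\tag{2}
$$

**Lemma 3.1.** *If $p$ is odd, then $X$ is diffeomorphic to an LV-M manifold.*

*Proof.* Write $p+1=2m$ and identify $\mathbb R^{p+1}$ with $\mathbb C^m$. Set $\Lambda_0=-b$ and $\Lambda_\nu=a_\nu$ for $\nu\ge1$. Then $N_\Lambda$ is defined by $Q(x)=|x_0|^2b$.

The equation $Q(x)=0$ forces first $z=0$ and then $w=0$. Hence $N_\Lambda$ lies in the affine chart $x_0=1$, where it coincides with $X$. It is nonempty by Lemma 1.1. By (2), each of its points has at least $2m$ nonzero coordinates besides $x_0$. So $\Lambda$ is admissible. $\square$

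*Proof of the Main Theorem.* Write $G$ as a direct sum of cyclic groups. Take a wedge with one circle for each factor $\mathbb Z$, and one circle with a disc attached in degree $q$ for each factor $\mathbb Z/q$. Triangulate it and add an isolated vertex. The resulting complex $K$ is not a simplex, has $l\ge2$ vertices, and satisfies $H_1(K)\simeq G$.

List the maximal faces of $K$, repeating one if necessary so that $p$ is odd. Choose $k$ with $2k-2\ge c$, so that $k\ge2$. By Lemmas 1.1, 1.2 and 3.1, $X$ is diffeomorphic to a link and to an LV-M manifold $N$, and it is $c$-connected.

By Theorem 2.1 with $j=1$, the group $G$ is a direct summand of $H^i(N)$ for $i=2kl-3$. We have $i>2$ and
$$
\dim_{\mathbb R}N-i=(2k-1)p+2>2 .
$$
The assertion about homology follows by Poincaré duality. $\square$

## 4. Affine manifolds

A complex manifold is *affine* if it has a holomorphic atlas whose changes of charts are affine maps. The next proof combines Hopf's quotient construction with the convexity argument of Camacho, Kuiper and Palis [C-K-P].

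**Proposition 4.1.** *The manifold $(\mathbb S^1)^{p+1}\times X$ admits a complex affine structure.*

*Proof.* Let $\mathbb R^{p+1}$ act on $\mathbb C^n$ by $T\cdot x=(e^{\langle a_\nu,T\rangle}x_\nu)_\nu$. For $x\in X$ and $T\ne0$, consider $g(\tau)=\langle Q((\tau T)\cdot x),T\rangle$. By (2),
$$
g'(\tau)=2\sum_\nu\langle a_\nu,T\rangle^2e^{2\tau\langle a_\nu,T\rangle}|x_\nu|^2>0 .
$$
Since $g(1)\ne g(0)$, the point $T\cdot x$ is not in $X$. Since $g'(0)\ne0$, the velocity of $\tau\mapsto(\tau T)\cdot x$ at $\tau=0$ is not tangent to $X$.

The first fact shows that the map
$$
\Phi:\mathbb R^{p+1}\times X\to\mathbb C^n,\qquad\Phi(T,x)=T\cdot x,
$$
is injective. The second shows that it is an immersion along $\{0\}\times X$, hence everywhere by equivariance. Source and target both have real dimension $2n$, so $\Phi$ is a diffeomorphism onto an open set $\Omega\subset\mathbb C^n$.

The subgroup $\mathbb Z^{p+1}$ acts on $\Omega$ by complex linear maps, and $\Phi$ identifies this action with translation in the first factor. Therefore $\Omega/\mathbb Z^{p+1}$ is a complex affine manifold diffeomorphic to $(\mathbb S^1)^{p+1}\times X$. $\square$

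**Corollary 4.2.** *For $G$ and $c$ as in the Main Theorem, there is a compact complex affine manifold $M$, with $c$-connected universal cover, such that $G$ is a direct summand of $H^i(M)$ for some $i$ with $2<i<\dim_{\mathbb R}M-2$.*

*Proof.* Take $X$ as in the proof of the Main Theorem, and let $M=(\mathbb S^1)^{p+1}\times X$. This manifold retracts onto $X$, and its universal cover is $\mathbb R^{p+1}\times X$. $\square$

**Remark 4.3.** Corollary 14.3 of the preprint [B-M] is stated for a 2-connected affine manifold, although the argument given there also produces a product with a torus. The connectivity can only refer to the universal cover. Indeed, a simply connected compact affine manifold of complex dimension $n>0$ would have a developing map to $\mathbb C^n$ whose image is both open and compact, which is impossible.
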